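# The sample size at which Fréchet means stick in a Hadamard space

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a singular space, the empirical Fréchet mean can equal the population mean exactly. This is called stickiness. We determine, up to one logarithm, how many observations it requires. Consider a convex loss on a Hadamard space of dimension $D$, normalized to be $1$-Lipschitz, and suppose that all directional derivatives of the objective at the population mean are at least $\kappa>0$. We prove that
$$n\gtrsim \frac{D\log(e/\kappa)}{\kappa}+\frac1{\kappa^2}$$
observations suffice for exact collapse, with failure probability exponentially small in $\kappa^2n$. The bound does not depend on how much the space branches, and the space need not be locally compact. It holds even though uniform convergence of the directional derivatives can be arbitrarily slow in dimension two. We then construct CAT(0) cones showing that order $D/\kappa+1/\kappa^2$ observations are necessary, for means and medians alike. As a by-product, we obtain distribution-free confidence regions for Fréchet medians in every separable Hadamard space.

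## 1. Introduction

### 1.1. Context

Data often lie in spaces that branch. Locations on a river or dendritic network are points of a metric tree, and phylogenies are points of the tree space of Billera, Holmes and Vogtmann [3]. Both are Hadamard spaces. A distribution $\mu$ on such a space is summarized by a minimizer of $\beta\mapsto\mathbb E[\ell(d(\beta,X))]$, where $X\sim\mu$ and $\ell$ is a convex loss. The choices $\ell(z)=z^2/2$ and $\ell(z)=z$ give the Fréchet mean and median.

Hotz et al. [16] showed on open books that the empirical mean can remain on a singularity for all large $n$. The phenomenon was then studied on planar cones [17], orthant spaces [2] and stratified spaces [21]. Lammers, Van and Huckemann [20] related it to positivity of directional derivatives in CAT($\kappa$) spaces, and Jaffe [19] analyzed its precise asymptotics in tree space. To interpret an observed collapse, one needs to know at which sample size collapse is to be expected.

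For metric trees, Romon and Brunel [23, Section 4.3] bound the probability of non-collapse by a sum of $m$ exponential terms, one for each direction at the mean. For medians, they also bound the downward deviations of the empirical derivatives with no factor $m$ [23, Section 6.2]. This suggests that the amount of branching is not the relevant parameter.

Beyond trees there is a continuum of directions, and a union bound brings in covering numbers that the dimension does not control. Dimension-free convergence rates are known [7, 12, 24], but they concern distances and say nothing about exact equality. To our knowledge, no bound on the collapse time in terms of the dimension and the derivatives alone was available, even in dimension two.

### 1.2. Contributions and outline

- In Section 2 we define the margin of a sticky point and show that uniform convergence cannot give such a bound (Example 2.3).
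- In Section 3 we show that a failure to collapse is always witnessed by a point determined by $D$ observations (Proposition 3.2). Together with a dimension-free inequality (Proposition 3.4), this yields our main upper bound (Theorem 3.5).
- In Section 4 we construct CAT(0) cones of dimension $D$ in which no sample of size at most $D$ collapses, although the margin is almost maximal (Theorems 4.2 and 4.3). This identifies the worst-case sample size up to a logarithm (Corollary 4.4).
- In Section 5 we extend the confidence regions of [23] from trees to Hadamard spaces (Theorem 5.1).

All proofs are in the Appendix.

### 1.3. Notations and terminology

We write $x_+=\max(x,0)$, and $\ell'_+$ for the right derivative of $\ell$. The geodesic segment from $x$ to $y$ is $[x,y]$, and $\overline B(x,r)$ is a closed ball. The letter $C$ denotes an absolute constant. The underlying probability space is complete.

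## 2. Fréchet $\ell$-means in a Hadamard space

### 2.1. Terminology and setting

Throughout, $(\mathcal X,d)$ is a separable Hadamard space, that is, a separable complete CAT(0) space, with more than one point.

**Definition 2.1.** The space $\mathcal X$ has *dimension at most $D$* if each compact subset has covering dimension at most $D$.

Trees have dimension one. A complex has the dimension of its largest cell, however many cells meet at a point. We use three known facts.

**(F1)** The functions $d(\cdot,x)$ are convex. If $g$ is convex and Lipschitz on a nonempty closed convex set and $s>0$, then $g+s\,d^2(\alpha,\cdot)$ has a unique minimizer $\beta_*$ on that set. At any $\beta$ in the set, it exceeds its minimum by at least $s\,d^2(\beta,\beta_*)$ [1, Proposition 2.2.17].

**(F2)** Helly's theorem [18]: in dimension at most $D$, a finite family of closed convex sets with empty intersection has a subfamily of at most $D+1$ sets with empty intersection.

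**(F3)** The Euclidean cone over a space $\Sigma$, called its link, is CAT(0) if and only if $\Sigma$ is CAT(1) [6, Theorem II.3.14]. In a cone,$$d^2(x,y)=|x|^2+|y|^2-2\langle x,y\rangle,$$
where $|x|$ is the distance to the apex, $\langle x,y\rangle=|x||y|\cos\theta$, and $\theta$ is the link distance truncated at $\pi$. In a CAT(0) cone, $-\langle w,\cdot\rangle$ is $|w|$ times a Busemann function, so it is convex and $|w|$-Lipschitz.

A *loss* is a convex, strictly increasing function $\ell:[0,\infty)\to\mathbb R$. Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$, and let $\hat\mu_n$ be the empirical measure. Fix $\alpha\in\mathcal X$ and $\rho>0$, and put
$$B=\overline B(\alpha,\rho),\qquad f(\beta,x)=\ell(d(\beta,x)),\qquad \Lambda(x)=\ell'_+(d(\alpha,x)+\rho).$$
The function $f(\cdot,x)$ is convex, and it is $\Lambda(x)$-Lipschitz on $B$. We assume that $\mathbb E\Lambda(X)<\infty$.

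The objective is $\phi(\beta)=\mathbb E[f(\beta,X)-f(\alpha,X)]$, and its empirical version is $\hat\phi_n$. Their sets of minimizers, the *Fréchet $\ell$-means*, are $M(\mu)$ and $M(\hat\mu_n)$. The latter is nonempty because $\hat\phi_n$ is convex, continuous and coercive [1, Lemma 2.2.19].

Several results assume that $\Lambda(X)\le L$ almost surely. This holds for every $\mu$ when $\ell$ is Lipschitz, as for the median and the Huber losses. It holds for every $\ell$ when $\mu$ has bounded support.

### 2.2. Stickiness

For $\beta\in B\setminus\{\alpha\}$, let
$$Z_\beta(x)=\frac{f(\alpha,x)-f(\beta,x)}{d(\alpha,\beta)},\qquad\text{so that }|Z_\beta|\le\Lambda .$$

**Definition 2.2.** The *margin* of $\alpha$ is $c=\inf_{\beta\in B\setminus\{\alpha\}}\big(-\mathbb EZ_\beta(X)\big)$. The point $\alpha$ is *sticky* if $c>0$.

By convexity, $c$ is the infimum of the directional derivatives of $\phi$ at $\alpha$, and it does not depend on $\rho$. On a metric tree this is the notion of stickiness used in [23]. If $\alpha$ is sticky, then $M(\mu)=\{\alpha\}$. We say that the sample *collapses* when $M(\hat\mu_n)=\{\alpha\}$.

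Call $\ell$ *normalized* if it is differentiable at $1$ with $\ell'(1)=1$. The mean and median losses above are normalized. Suppose that $\ell$ is normalized, $\mathcal X$ is a cone with apex $\alpha$, and $|X|=1$. Differentiating the formula in (F3) gives
$$c=\inf_{|v|=1}\big(-\mathbb E\langle v,X\rangle\big),\qquad\text{and}\qquad \sum_{i=1}^n\langle v,X_i\rangle>0\ \text{ for some }v\implies\alpha\notin M(\hat\mu_n).\tag{1}$$

**Example 2.3.** Let $N\ge4$ be even. Join each $j\in\{1,\dots,N\}$, by an edge of length $\pi/2$, to each subset $S$ of size $N/2$ that contains $j$. This graph has no cycle shorter than $2\pi$, so its cone is a two-dimensional Hadamard space.

Let $\mu$ be uniform on the unit vectors $1,\dots,N$. A unit vector on the edge from $j$ to $S$ has inner product $-1$ with every $k\notin S$, and at most $0$ with every $k\in S\setminus\{j\}$. Hence $c\ge1/2-1/N$.

For $n\le N/2$, the sample lies in some $S$, and the empirical derivative along $S$ is zero. The empirical derivatives are therefore not uniformly close to their means until $n>N/2$. Yet, by Theorem 3.5, collapse occurs after a number of observations that does not depend on $N$.

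## 3. Empirical stickiness

### 3.1. Compression

Suppose that $\mathcal X$ has dimension at most $D$, where $D\ge1$. We replace a covering of the directions by a small set that depends on the data.

**Definition 3.1.** Fix an integer $J\ge1$, a scale $r>0$ and a point $\beta_0\in B\setminus\{\alpha\}$. Let
$$G_J=\{j/J:\ j\in\mathbb Z,\ -J^2\le j\le J\}.$$
For a finite set $E\subset\mathcal X\times G_J$, consider the closed convex set
$$\{\beta\in B:\ f(\alpha,x)-f(\beta,x)\ge rt\Lambda(x)\ \text{ for all }(x,t)\in E\}.$$
Let $u_r(E)$ be its point nearest to $\alpha$. If the set is empty or contains $\alpha$, let $u_r(E)=\beta_0$ instead. Define
$$\mathcal N_r(x_1,\dots,x_n)=\{u_r(E):\ E\subset\{x_1,\dots,x_n\}\times G_J,\ |E|\le D\}.$$

**Proposition 3.2.**

1. The point $u_r(E)$ is a Borel function of the elements of $E$. For $n\ge D$, the set $\mathcal N_r(x_1,\dots,x_n)$ has at most $(3enJ^2/D)^D$ points.
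2. If the sample $x_1,\dots,x_n$ does not collapse, then for all sufficiently small $r$ there is $u\in\mathcal N_r(x_1,\dots,x_n)$ such that
$$\sum_{i=1}^nZ_u(x_i)\ge-\frac2J\sum_{i=1}^n\Lambda(x_i).$$

The proof uses only that $\Lambda(x_i)$ is a positive Lipschitz constant for $f(\cdot,x_i)$ on $B$. When $\Lambda(X)\le L$, we may and do replace $\Lambda$ by the constant $L$.

Helly's theorem is a classical source of sample compression for convex feasibility problems [9, 13]. Here the objective is a sum, and the gain at a competing point may be arbitrarily small compared with its distance to $\alpha$. The new step is to round the individual gains relative to the largest of them.

**Theorem 3.3.** *Let $\mathcal X$ have dimension at most $D$, let $\alpha$ be sticky with margin $c$, and let $n\ge D$.*

1. *If $\Lambda(X)\le L$ almost surely and $\kappa=c/L$, then*
$$\mathbb P\big(M(\hat\mu_n)\ne\{\alpha\}\big)\le\Big(\frac{4n}D\Big)^{3D}\exp\Big(-\frac{(\kappa n-4D)_+^2}{2n}\Big).$$
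2. *In general, choose $K$ such that $\Lambda_K=\Lambda\mathbf 1_{\Lambda>K}$ satisfies $\mathbb E\Lambda_K(X)\le c/8$. Then*
$$\mathbb P\big(M(\hat\mu_n)\ne\{\alpha\}\big)\le\mathbb P\Big(\frac1n\sum_{i=1}^n\Lambda_K(X_i)>\frac c4\Big)+\Big(\frac{4n}D\Big)^{3D}\exp\Big(-\frac{(cn/2-4DK)_+^2}{2K^2n}\Big).$$

The second item covers Fréchet means of any distribution with a finite first moment.

### 3.2. A dimension-free inequality

The first item of Theorem 3.3 takes effect when $n$ is of order $D/\kappa^2$, up to a logarithm. This is not optimal. The improvement comes from the curvature, through the next result.

**Proposition 3.4.** *Let $\mathcal X$ have any dimension. Assume that $\alpha\in M(\mu)$ and $\Lambda(X)\le1$ almost surely. Then $R_n=\sup_{\beta\in B\setminus\{\alpha\}}\big(\sum_{i=1}^nZ_\beta(X_i)\big)_+$ satisfies*
$$\mathbb ER_n^2\le n,\qquad \mathbb P(R_n\ge nt)\le2e^{-nt^2/2}\quad\text{for all }t>0.$$

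The proof combines the follow-the-leader analysis of strongly convex problems [15] with Pinelis's hyperbolic cosine argument [22]. Related stability arguments in metric spaces appear in [7, 12, 24].

### 3.3. The sample size for collapse

**Theorem 3.5 (Main upper bound).** *Let $\mathcal X$ have dimension at most $D$. Assume that $\Lambda(X)\le L$ almost surely and that $\alpha$ has margin at least $\kappa L$, where $\kappa\in(0,1]$. If*
$$n\ge C\Big(\frac{D\log(e/\kappa)}\kappa+\frac1{\kappa^2}\Big),$$
*then*
$$\mathbb P\big(M(\hat\mu_n)=\{\alpha\}\big)\ge1-2e^{-\kappa^2n/2560}.$$

**Remark.** For $D=1$ and bounded $\Lambda$, this removes the number of directions from the bound of [23] for every loss, at the price of worse constants. More generally, the dimension has no effect as long as $D\log(e/\kappa)\le1/\kappa$.

**Remark.** A sample complexity of the same shape holds for empirical risk minimization of convex functions on $\mathbb R^D$ [10]. That proof subtracts a linear function and covers a ball, and neither step is available here. Instead we compare the sample with a sparse subsample, to which Proposition 3.4 applies. The comparison is a Lindeberg replacement for a smoothed maximum, in the manner of [11].

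## 4. Lower bounds

### 4.1. A family of CAT(0) cones

To delay collapse, we need unit vectors that are pairwise almost opposite, while any $D$ of them make acute angles with a common direction.

Fix $\gamma\in(0,1/4]$. Let $A_m$ be the $m\times m$ matrix with $1$ on the diagonal, $-\gamma$ next to the diagonal, and $0$ elsewhere. Its eigenvalues lie in $[1-2\gamma,1+2\gamma]$. By the Neumann series, the entries of $A_m^{-1}$ are positive and at most $2$. Let $e_1,\dots,e_m$ be a basis of $\mathbb R^m$ with Gram matrix $A_m$. Its dual basis $\omega_1,\dots,\omega_m$ has Gram matrix $A_m^{-1}$.

**Definition 4.1.** Let $V$ be a finite set with $|V|>m$. The points of $\mathcal K(V,m)$ are the formal sums $x=\sum_Sq_Sw_S$ with $q_S\ge0$, indexed by the sets $S\subset V$ with $1\le|S|\le m$, whose support $\{S:q_S>0\}$ is a chain for inclusion.

Each maximal chain $S_1\subset\dots\subset S_m$ spans a *chamber*. The chamber is identified with a simplicial cone in $\mathbb R^m$ by the map
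$$x\mapsto\bar x=\sum_Sq_S\,\omega_{|S|}.$$
We give $\mathcal K(V,m)$ the resulting length metric, and let $\mathcal K(V,0)$ be a point.

This space is the Euclidean cone over a finite piecewise spherical complex. The map $x\mapsto\bar x$ is $1$-Lipschitz, so chambers are isometrically embedded. In particular, $\langle x,y\rangle=\bar x\cdot\bar y$ when $x$ and $y$ lie in a common chamber.

**Theorem 4.2.** *For every $\gamma\in(0,1/4]$, the cone $\mathcal K(V,m)$ is a Hadamard space of dimension $m$.*

**Remark.** These cones are relatives of the orthoscheme complexes of [5]. At $\gamma=0$ the statement follows from Gromov's flag condition [14]. That condition does not apply for $\gamma>0$, because all edges of the link are then acute. Our proof keeps the outline of Gromov's argument, but uses different convex functions. They were suggested by viewing geodesics as elastic collisions of masses on a line (compare [8]).

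### 4.2. Samples that do not collapse

**Theorem 4.3.** *Let $\ell$ be normalized and let $D\ge1$. In each item below, $\mathcal X$ is a Hadamard cone of dimension at most $D$ with apex $\alpha$, and $\mu$ is finitely supported on its unit sphere.*

1. *For every $\delta>0$, there are $\mathcal X$ and $\mu$ with margin at least $1-\delta$ such that $\alpha\notin M(\hat\mu_n)$ almost surely for every $n\le D$.*
2. *For every $\kappa\in(0,1/5]$, there are $\mathcal X$ and $\mu$ with margin at least $\kappa$, and an integer $n\ge\frac1{50}(D/\kappa+1/\kappa^2)$, such that $\mathbb P(\alpha\notin M(\hat\mu_n))>1/4$.*

Let $N(D,\kappa)$ be the least $N$ with the following property. For every $n\ge N$, collapse has probability at least $3/4$ whenever the space has dimension at most $D$, $\Lambda(X)\le L$, and the margin is at least $\kappa L$. Theorem 3.5 and Theorem 4.3, the latter applied to the median, give the following.

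**Corollary 4.4.** *For all $D\ge1$ and $\kappa\in(0,1/5]$,*
$$\frac1{50}\Big(\frac D\kappa+\frac1{\kappa^2}\Big)\le N(D,\kappa)\le C\Big(\frac{D\log(e/\kappa)}\kappa+\frac1{\kappa^2}\Big).$$

For a fixed margin, the worst-case sample size is thus exactly of order $D$, and no dimension-free bound exists. We do not know whether the factor $\log(e/\kappa)$ can be removed.

## 5. The special case of Fréchet medians

Let $\ell(z)=z$, so that $\Lambda=1$ and no moment assumption is needed. For $t>0$, define
$$\widehat C_t=\Big\{\beta\in\mathcal X:\ \sup_{\beta'\ne\beta}\frac{\hat\phi_n(\beta)-\hat\phi_n(\beta')}{d(\beta,\beta')}<t\Big\}.$$
On a metric tree, this is the region of [23, Section 6.2]. The exponential bound proved there holds unchanged in any dimension.

**Theorem 5.1.** *Let $\mu$ be any distribution on a separable Hadamard space.*

1. *For all $n\ge1$ and $t>0$, we have $\mathbb P\big(M(\mu)\subset\widehat C_t\big)\ge1-2e^{-nt^2/2}$.*
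2. *If closed balls are compact, $M(\mu)=\{\alpha\}$ and $t_n\to0$, then $\sup_{\beta\in\widehat C_{t_n}}d(\alpha,\beta)\to0$ almost surely.*

## Appendix A. Proofs

### A.1. Proofs for Section 3

**Proof of Proposition 3.2.** 1. We have $|G_J|\le3J^2$, and a set of size $N\ge D$ has at most $(eN/D)^D$ subsets of size at most $D$. This gives the count.

For measurability, write the constraints as $f(\beta,x_a)\le s_a$. By (F1), the minimizer over $B$ of
$$d^2(\alpha,\beta)+k\sum_a\big(f(\beta,x_a)-s_a\big)_+$$
depends continuously on the pairs $(x_a,s_a)$. The minimal values increase with $k$. If they are bounded, (F1) shows that the minimizers form a Cauchy sequence, and its limit is the feasible point nearest to $\alpha$. If they are unbounded, there is no feasible point. Hence $u_r$ is Borel.

2. Write $f_i=f(\cdot,x_i)$ and $\Lambda_i=\Lambda(x_i)$, and let
$$h(\beta)=\max_i\frac{f_i(\alpha)-f_i(\beta)}{\Lambda_i}.$$
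Since the sample does not collapse, convexity gives $\beta_1\in B\setminus\{\alpha\}$ with $\hat\phi_n(\beta_1)\le\hat\phi_n(\alpha)$.

We may assume that $h(\beta_1)>0$. Otherwise $f_i(\beta_1)=f_i(\alpha)$ for every $i$, so $d(\beta_1,x_i)=d(\alpha,x_i)$. The midpoint of $[\alpha,\beta_1]$ is then strictly closer to every $x_i$, and we use it instead.

Let $0<r\le h(\beta_1)$, and choose $\beta\in[\alpha,\beta_1]$ with $h(\beta)=r$. The numbers $s_i=(f_i(\alpha)-f_i(\beta))/(r\Lambda_i)$ satisfy
$$\max_is_i=1,\qquad\sum_i\Lambda_is_i\ge0.$$
Let $I=\{i:s_i\ge-J\}$. Then
$$J\sum_{i\notin I}\Lambda_i\le-\sum_{i\notin I}\Lambda_is_i\le\sum_{i\in I}\Lambda_is_i\le\sum_{i=1}^n\Lambda_i.\tag{2}$$

For $i\in I$, put $t_i=\lfloor Js_i\rfloor/J\in G_J$ and
$$C_i=\{\beta'\in B:\ f_i(\alpha)-f_i(\beta')\ge rt_i\Lambda_i\}.$$
These closed convex sets all contain $\beta$. Let $u$ be the point of their intersection nearest to $\alpha$. Some $t_i$ equals $1$, so $d(\alpha,u)\ge r$. Using (2),
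$$\sum_{i=1}^n\big(f_i(\alpha)-f_i(u)\big)\ge r\sum_{i\in I}\Lambda_i\Big(s_i-\frac1J\Big)-d(\alpha,u)\sum_{i\notin I}\Lambda_i\ge-\frac{2\,d(\alpha,u)}J\sum_{i=1}^n\Lambda_i.$$
This is the required inequality.

It remains to show that $u\in\mathcal N_r$. For large $k$, the sets $C_i$ and the ball $\overline B(\alpha,d(\alpha,u)-1/k)$ have no common point. By (F2), at most $D+1$ of them already have no common point. This subfamily must include the ball, because the $C_i$ all contain $u$.

One choice of at most $D$ sets $C_i$ occurs for infinitely many $k$. Their intersection contains $u$ and no point closer to $\alpha$. Thus $u=u_r(E)$ for the corresponding pairs $(x_i,t_i)$. ∎

**Proof of Theorem 3.3.** Take $J=\lceil n/D\rceil\le2n/D$. The points of $\mathcal N_r$ are then specified by at most $(12en^3/D^3)^D\le(4n/D)^{3D}$ choices of indices and thresholds. By Proposition 3.2 and Fatou's lemma along $r=1/k$, it suffices to bound, uniformly in $r$, the probability that one of these points satisfies the inequality of that proposition.

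Fix a choice, with resulting point $u$. Condition on $D$ observations that include those defining $u$. The other $n-D$ observations remain i.i.d. with law $\mu$.

1. Rescale so that $L=1$. The inequality implies $\sum_iZ_u(X_i)\ge-2D$. The sum over the other observations is then at least $-3D$, while its mean is at most $-\kappa n+D$. Hoeffding's inequality and the union bound conclude.

2. Let $\tilde Z_u=Z_u\mathbf 1_{\Lambda\le K}$. Then $|\tilde Z_u|\le K$ and $\mathbb E\tilde Z_u(X)\le-7c/8$, so $7c/8\le K$. The claimed bound is trivial if $n<4D$, so assume that $J\ge4$.

On the event $\sum_i\Lambda_K(X_i)\le cn/4$, the inequality implies
$$\sum_i\tilde Z_u(X_i)\ge-2DK-3cn/8.$$
The sum over the other observations then exceeds its mean by at least $cn/2-4DK$. We conclude as before. ∎

**Proof of Proposition 3.4.** Fix $r>0$. Let $S_k(\beta)=\sum_{i\le k}(f(\alpha,X_i)-f(\beta,X_i))$ and
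$$V_k=\max_{\beta\in B}\Big(S_k(\beta)-\frac{d^2(\alpha,\beta)}{2r}\Big)\ge0,\qquad Y_k=\sqrt{2V_k/r}.$$
Let $\beta_k$ be the maximizer. By (F1),
$$S_k(\beta)-\frac{d^2(\alpha,\beta)}{2r}\le V_k-\frac{d^2(\beta,\beta_k)}{2r}\qquad\text{for all }\beta\in B.$$
Taking $\beta=\alpha$ gives $d(\alpha,\beta_k)\le rY_k$. Since $f(\cdot,X_{k+1})$ is $1$-Lipschitz on $B$ and $z-z^2/(2r)\le r/2$, we also get
$$V_{k+1}\le V_k+f(\alpha,X_{k+1})-f(\beta_k,X_{k+1})+r/2.$$
Equivalently,
$$Y_{k+1}^2\le Y_k^2+2Y_k\xi+1,\qquad \xi=\frac{f(\alpha,X_{k+1})-f(\beta_k,X_{k+1})}{rY_k}\in[-1,1],$$
where $\xi=0$ if $Y_k=0$. The conditional mean of $\xi$ given $X_1,\dots,X_k$ is nonpositive, because $\alpha\in M(\mu)$. Hence $\mathbb EY_n^2\le n$.

For $t>0$, the function $z\mapsto\cosh(t\sqrt z)$ is convex and increasing on $[0,\infty)$. Therefore
$$\cosh(tY_{k+1})\le\tfrac{1+\xi}2\cosh\big(t(Y_k+1)\big)+\tfrac{1-\xi}2\cosh\big(t(Y_k-1)\big).$$
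The conditional mean of the right side is at most $\cosh(tY_k)\cosh t$. It follows that $\mathbb E\cosh(tY_n)\le e^{nt^2/2}$.

Finally, suppose that $S_n(\beta)=s\,d(\alpha,\beta)$ with $s>0$ and $\beta\neq\alpha$. For small $r$, consider the point of $[\alpha,\beta]$ at distance $rs$ from $\alpha$. By concavity, $S_n\ge rs^2$ there, so $Y_n\ge s$. Thus $R_n\le\liminf_{r\to0}Y_n$. Fatou's lemma and Markov's inequality finish the proof. ∎

The next lemma compares a signed perturbation with a sparse nonnegative one.

**Lemma A.1.** *Let $\mathcal N$ be a finite set, let $\theta=1/256$, and define $F(z)=\theta^{-1}\log\sum_{u\in\mathcal N}e^{\theta z_u}$ on $\mathbb R^{\mathcal N}$. Let $\varepsilon$ be a uniform sign. Independently, let $w$ equal $32$ with probability $1/32$, and $0$ otherwise. Then, for all $z\in\mathbb R^{\mathcal N}$ and $P,Q\in[-1,1]^{\mathcal N}$,*
$$\mathbb EF(z+P+2\varepsilon Q)\le\mathbb EF\big(z+w(P+\varepsilon Q)\big).$$

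**Proof.** Let $g(s)=F(z+sP)$ and $\Delta(s,t)=\mathbb EF(z+sP+t\varepsilon Q)-g(s)$. Let $u,v$ be independent with law $\pi_s(u)\propto e^{\theta(z_u+sP_u)}$, and put $v_s=\mathbb E(Q_u-Q_v)^2$. Then
$$\Delta(s,t)=\frac1{2\theta}\log\mathbb E\cosh\big(\theta t(Q_u-Q_v)\big).$$
For $0\le t\le32$, the argument of $\cosh$ lies in $[-1/4,1/4]$. There $y^2/2\le\cosh y-1\le y^2$. Also $x/2\le\log(1+x)\le x$ on $[0,1]$. Hence
$$\theta t^2v_s/8\le\Delta(s,t)\le\theta t^2v_s/2.$$
Moreover $\pi_{32}\ge e^{-62\theta}\pi_1$, so $v_{32}\ge v_1/2$. This gives
$$\Delta(32,32)/32\ge2\theta v_1\ge\Delta(1,2).$$
Since $g$ is convex and $\mathbb Ew=1$, we conclude that
$$\mathbb EF\big(z+w(P+\varepsilon Q)\big)=\mathbb Eg(w)+\Delta(32,32)/32\ge g(1)+\Delta(1,2).\qquad∎$$

**Proof of Theorem 3.5.** Rescale so that $L=1$, and take $J=\lceil48/\kappa\rceil\le49/\kappa$. Let $\Omega_r$ be the event that some $u\in\mathcal N_r(X_1,\dots,X_n)$ satisfies $\sum_iZ_u(X_i)\ge-\kappa n/24$. By Proposition 3.2 and Fatou's lemma, it suffices to bound $\mathbb P(\Omega_r)$ uniformly in $r$.

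*Step 1: a second sample.* Let $X_1',\dots,X_n'$ be an independent copy of the sample, and let $\mathcal N$ be the set of Definition 3.1 built from all $2n$ points. Then
$$\log|\mathcal N|\le H:=D\log(6enJ^2/D).$$
If $C$ is large enough, the hypothesis on $n$ implies
$$256H\le\kappa n/16,\qquad\sqrt{32n}\le\kappa n/16.\tag{3}$$
Indeed, with $y=\kappa n/D$, the first inequality reads $y\ge4096\log(6eJ^2y/\kappa)$, which holds for $y\ge C\log(e/\kappa)$.

Define
$$W=\max_{u\in\mathcal N}\ \frac12\sum_{i=1}^n\big(3Z_u(X_i)-Z_u(X_i')\big).$$
On $\Omega_r$, select the first witness $u$ in a fixed enumeration. It depends only on the first sample. By Hoeffding's inequality, $\sum_iZ_u(X_i')\le-\kappa n/2$ with conditional probability at least $1-e^{-\kappa^2n/8}\ge1/2$. In that case $W\ge3\kappa n/16$. Hence
$$\mathbb P(\Omega_r)\le2\,\mathbb P(W\ge3\kappa n/16).\tag{4}$$

*Step 2: comparison with a subsample.* Put
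$$P_i(u)=\tfrac12\big(Z_u(X_i)+Z_u(X_i')\big),\qquad Q_i(u)=\tfrac12\big(Z_u(X_i)-Z_u(X_i')\big).$$
Let $(\varepsilon_i,w_i)$ be independent copies of the pair in Lemma A.1, independent of the data. Exchanging $X_i$ and $X_i'$ does not change $\mathcal N$. So $W$ has the same law as
$$W'=\max_{u\in\mathcal N}\sum_{i=1}^n\big(P_i(u)+2\varepsilon_iQ_i(u)\big).$$
Also $P_i(u)+\varepsilon_iQ_i(u)=Z_u(\tilde X_i)$, where $\tilde X_i$ equals $X_i$ if $\varepsilon_i=1$ and $X_i'$ otherwise.

Condition on both samples and apply Lemma A.1 to one index at a time. Since $\max_uz_u\le F(z)\le\max_uz_u+256H$, we obtain
$$\mathbb E_\varepsilon W'\le256H+U,\qquad U:=\mathbb E_{\varepsilon,w}\sup_{\beta\in B\setminus\{\alpha\}}\sum_{i=1}^nw_iZ_\beta(\tilde X_i).$$
Given $w$, the points $\tilde X_i$ with $w_i\ne0$ form an i.i.d. sample from $\mu$. Its size has mean $n/32$. Proposition 3.4 and Jensen's inequality give
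$$\mathbb EU\le32\sqrt{n/32}=\sqrt{32n}.$$

*Step 3: concentration.* Changing one sign changes $W'$ by at most $4$. Changing one pair $(X_i,X_i')$ changes $U$ by at most $2\mathbb Ew_i=2$. The bounded differences inequality, in its moment generating function form [4, Theorem 6.2], gives for $\lambda>0$
$$\mathbb E_\varepsilon e^{\lambda(W'-\mathbb E_\varepsilon W')}\le e^{2\lambda^2n},\qquad\mathbb Ee^{\lambda(U-\mathbb EU)}\le e^{\lambda^2n/2}.$$
Consequently,
$$\mathbb P\big(W'\ge256H+\sqrt{32n}+x\big)\le e^{-x^2/(10n)}\qquad\text{for all }x>0.$$
Take $x=\kappa n/16$ and use (3) and (4). ∎

### A.2. Proofs for Section 4

**Proof of Theorem 4.2.** The space is a finite union of $m$-dimensional simplicial cones, so it is complete and has dimension $m$. We prove by induction on $m$ that it is CAT(0). For $m\le1$ it is a point or a tree. Let $m\ge2$.

*Step 1: local structure.* Let $p$ be a point other than the apex, with support $T_1\subset\dots\subset T_s$. Put $T_0=\emptyset$ and $T_{s+1}=V$. Removing the ranks $|T_1|,\dots,|T_s|$ from $\{1,\dots,m\}$ leaves successive intervals $I_1,\dots,I_{s+1}$, some of which may be empty.

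Let $E_0=\operatorname{span}(\omega_{|T_1|},\dots,\omega_{|T_s|})$ and $E_a=\operatorname{span}(e_k:k\in I_a)$. Since $A_m$ is tridiagonal, $\mathbb R^m$ is the orthogonal sum of $E_0,\dots,E_{s+1}$. The Gram matrix of $(e_k)_{k\in I_a}$ is $A_{|I_a|}$.

Near $p$, a chamber containing $p$ is defined by the inequalities $e_k\cdot\bar x\ge0$ for $k\in\bigcup_aI_a$. Choosing such a chamber amounts to completing the chain independently in each gap. A neighborhood of $p$ is therefore isometric to a neighborhood of $(\bar p,0,\dots,0)$ in
$$E_0\times\prod_{a=1}^{s+1}\mathcal K_a,\qquad\mathcal K_a=\mathcal K(T_a\setminus T_{a-1},|I_a|).$$
The component of $x$ in $\mathcal K_a$ is $x_a=\sum_Uq_{T_{a-1}\cup U}\,w_U$.

Each $\mathcal K_a$ is CAT(0) by induction. Hence the link $\Sigma$ of the apex satisfies the link condition: each of its vertex links is CAT(1). A finite piecewise spherical complex with this property is CAT(1) if it contains no isometrically embedded circle of length less than $2\pi$ [6, Theorem II.5.4]. By (F3), it remains to exclude such circles.

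*Step 2: convex functions.* Fix distinct $i,j\in V$. Call a set *separating* if it contains $i$ but not $j$, and let
$$G_{ij}(x)=\sum_{S\text{ separating}}q_S.$$
We claim that $G_{ij}$ is convex along every local geodesic $\sigma$ that avoids the apex. By continuity, it suffices to show that at every point $p=\sigma(0)$, for all small $t$,
$$G_{ij}(\sigma(t))+G_{ij}(\sigma(-t))\ge2G_{ij}(p).\tag{5}$$
This is clear if $G_{ij}(p)=0$. Assume then that some $T_b$ is separating, and use the coordinates of Step 1.

If $I_a$ is nonempty, let $\omega_a^-$ and $\omega_a^+$ be the first and last vectors of the basis of $E_a$ dual to $(e_k)_{k\in I_a}$. The projection of $e_{|T_b|}$ onto $E_a$ is $-\gamma\omega_a^-$ if $b=a-1$, is $-\gamma\omega_a^+$ if $b=a$, and is zero otherwise. Since $q_{T_b}=e_{|T_b|}\cdot\bar x$, the function $G_{ij}$ is, near $p$, a linear function of the $E_0$-component plus $\sum_ag_a(x_a)$. Here, for $y=\sum_Uq_Uw_U\in\mathcal K_a$,
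$$g_a(y)=\sum_{U:\ T_{a-1}\cup U\text{ separating}}q_U-\gamma\mathbf 1_{\{T_{a-1}\text{ separating}\}}\,\omega_a^-\cdot\bar y-\gamma\mathbf 1_{\{T_a\text{ separating}\}}\,\omega_a^+\cdot\bar y.$$
The sets $T_0$ and $T_{s+1}$ are not separating. We show that $g_a$ is bounded below by a convex function that vanishes at the apex. The separating sets of a chain are consecutive, so there are three cases.

- *Neither $T_{a-1}$ nor $T_a$ is separating.* Since some $T_b$ is separating, no set between them is. Thus $g_a=0$.

- *Both are separating.* Then so is every set between them. The entries of $A_{|I_a|}^{-1}$ are at most $2$, so $g_a(y)\ge(1-4\gamma)\sum_Uq_U\ge0$.

- *Exactly one is separating.* If it is $T_{a-1}$, then $j\in T_a\setminus T_{a-1}$, and we set $W=\{j\}$. If it is $T_a$, then $a\le s$ and $i\in T_a\setminus T_{a-1}$, and we set $W=(T_a\setminus T_{a-1})\setminus\{i\}$. In both situations, $T_{a-1}\cup U$ is separating exactly when $U$ is incomparable with $W$. Writing $q^*$ for the sum of the $q_U$ over those $U$, we get
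$$g_a(y)=q^*-\gamma\,\bar w_W\cdot\bar y.$$
Delete the incomparable terms from $y$ to obtain a point $y'$ that shares a chamber with $w_W$. We have $d(y,y')=|\bar y-\bar y'|\le\sqrt2\,q^*$ and $|w_W|\le\sqrt2$. By (F3) in $\mathcal K_a$,
$$\langle w_W,y\rangle\ge\langle w_W,y'\rangle-2q^*=\bar w_W\cdot\bar y'-2q^*\ge\bar w_W\cdot\bar y-4q^*.$$
Since $4\gamma\le1$, it follows that $g_a\ge-\gamma\langle w_W,\cdot\rangle$, which is convex.

Each component $\sigma_a$ of $\sigma$ is a constant-speed geodesic of $\mathcal K_a$, possibly constant, that passes through the apex at time $0$. Thus $g_a(\sigma_a(t))+g_a(\sigma_a(-t))\ge0$. The $E_0$-component of $\sigma$ is affine, and (5) follows.

*Step 3: no short circle.* Let $\Gamma$ be an isometrically embedded circle in $\Sigma$. Suppose that $G_{ij}$ vanishes at both ends of an arc of $\Gamma$ shorter than $\pi$. The cone over this arc is a locally isometrically embedded flat sector. The chord joining the two ends is a local geodesic that avoids the apex. By Step 2 and homogeneity, $G_{ij}$ vanishes on the whole arc.

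It follows that if $G_{ij}$ is positive somewhere on $\Gamma$ and zero somewhere else, then it is positive on an open arc of length at least $\pi$.

The circle $\Gamma$ is not contained in one chamber, since a spherical simplex contains no closed geodesic. So two incomparable sets $S$ and $S'$ occur in the supports of its points. Pick $i\in S\setminus S'$ and $j\in S'\setminus S$. Both $G_{ij}$ and $G_{ji}$ are positive somewhere on $\Gamma$. They are never positive at the same point, because supports are chains. Hence $\Gamma$ contains two disjoint open arcs of length at least $\pi$, and its length is at least $2\pi$. ∎

**Proof of Theorem 4.3.** 1. Let $\mathcal X=\mathcal K(V,D)$, and let $\mu$ be uniform on the unit vectors $x_j=w_{\{j\}}/|w_{\{j\}}|$, $j\in V$.

A sample of size at most $D$ has its indices in a set $S$ with $|S|\le D$. For $j\in S$, the points $x_j$ and $w_S$ share a chamber. The entries of $A_D^{-1}$ are positive, so $\langle w_S,x_j\rangle>0$. By (1), $\alpha\notin M(\hat\mu_n)$.

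To bound the margin, let
$$h_j(x)=q_{\{j\}}-\Big(\sum_{S\not\ni j}q_S^2\Big)^{1/2}.$$
On each chamber, one of the two terms vanishes identically. The Euclidean norm $\|q\|$ of the coordinates in a chamber satisfies
$$(1-2\gamma)|\bar x|^2\le\|q\|^2\le(1+2\gamma)|\bar x|^2,$$
and the same holds for differences of points. So $h_j$ is $\sqrt{1+2\gamma}$-Lipschitz.

Let $v$ be a unit vector in the chamber of $S_1\subset\dots\subset S_D$, and let $j\notin S_D$. Then $h_j(x_j)\ge\sqrt{1-2\gamma}$ and $h_j(v)\le-\sqrt{1-2\gamma}$. Hence
$$d^2(x_j,v)\ge4\,\frac{1-2\gamma}{1+2\gamma}\ge4(1-4\gamma),\qquad\text{that is,}\qquad\langle v,x_j\rangle\le-1+8\gamma.$$
For the $D$ remaining indices, $\langle v,x_j\rangle\le1$. The margin is thus at least $1-8\gamma-2D/|V|$. Take $\gamma$ small and $V$ large.

2. We give two examples.

First, let $\mathcal X$ be the tripod, the cone over three isolated points. Put masses $(1-\kappa)/2$, $(1+\kappa)/4$ and $(1+\kappa)/4$ on its three unit vectors. The margin is $\kappa$. Let $n$ be the largest odd integer below $1/(8\kappa^2)$, so that $n\ge1/(25\kappa^2)$.

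By (1), $\alpha\notin M(\hat\mu_n)$ when the first leg receives a majority of the sample. For a fair coin this has probability $1/2$. By Pinsker's inequality, the two binomial laws are within total variation distance $\kappa\sqrt{n/2}<1/4$. So the probability exceeds $1/4$. If $D\le4$, then $D/\kappa\le1/\kappa^2$ and this example suffices.

Second, let $D\ge5$. Let $\mathcal X$ be the product of a tripod and the cone of item 1 with dimension $D-1$ and $\delta=1/2$. With probability $2\kappa$, draw $X$ from the distribution of item 1 in that cone. Otherwise, draw it uniformly from the three unit vectors of the tripod. For $v=(v_1,v_2)$, with $v_2$ in the tripod,
$$-\mathbb E\langle v,X\rangle\ge\kappa|v_1|+\frac{1-2\kappa}3|v_2|\ge\kappa|v|.$$

Let $n=\lfloor(D-1)/(4\kappa)\rfloor\ge D/(7\kappa)$, and let $Y$ count the observations of the first kind. Then $1.6\le\mathbb EY\le(D-1)/2$, so
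$$\mathbb P(1\le Y\le D-1)\ge1-e^{-1.6}-\tfrac12>\tfrac14.$$
On this event, some vector $(w_S,0)$ has positive inner product with every observation of the first kind. Its inner product with the other observations is zero. By (1), $\alpha\notin M(\hat\mu_n)$.

For $D\geq5$, choose the example with the larger $n$. ∎

### A.3. Proofs for Section 5

**Proof of Theorem 5.1.** 1. If $M(\mu)=\{\alpha\}$, convexity gives $\{\alpha\notin\widehat C_t\}=\{R_n\ge nt\}$, and Proposition 3.4 applies.

Suppose instead that $\alpha_0\ne\alpha_1$ are medians. Then $\phi$ is constant on $[\alpha_0,\alpha_1]$, so the convex function $d(\cdot,x)$ is affine on this segment for $\mu$-almost every $x$. The CAT(0) inequality at the midpoint then forces
$$d(x,\alpha_1)-d(x,\alpha_0)=\pm d(\alpha_0,\alpha_1).$$
Each sign has probability $1/2$, because $\phi(\alpha_0)=\phi(\alpha_1)$. Let $\mu_+$ and $\mu_-$ be the two conditional laws.

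For $x\in\operatorname{supp}\mu_+$ and $y\in\operatorname{supp}\mu_-$, the segments $[x,\alpha_1]$ and $[\alpha_0,y]$ overlap in $[\alpha_0,\alpha_1]$. Their union is a local geodesic, hence a geodesic, and $\alpha_0\in[x,y]$. For any median $\alpha'$, we therefore have
$$\iint\big(d(x,\alpha')+d(\alpha',y)-d(x,y)\big)\,\mathrm d\mu_+(x)\,\mathrm d\mu_-(y)=2\big(\phi(\alpha')-\phi(\alpha_0)\big)=0.$$
By continuity, $\alpha'\in[x,y]$ for all such $x$ and $y$.

Let $N_+$ and $N_-$ count the observations of each sign, and pair as many observations of opposite signs as possible. The sum of the distances to the two points of a pair is minimal at $\alpha'$. Hence, almost surely, for all medians $\alpha'$ and all $\beta$,
$$n\big(\hat\phi_n(\alpha')-\hat\phi_n(\beta)\big)\le|N_+-N_-|\,d(\alpha',\beta).$$
Hoeffding's inequality gives $\mathbb P(|N_+-N_-|\ge nt)\le2e^{-nt^2/2}$.

2. Fix $\epsilon>0$. If $\beta\in\widehat C_{t_n}$ and $d(\alpha,\beta)\ge\epsilon$, then by convexity the point $\beta'\in[\alpha,\beta]$ at distance $\epsilon$ from $\alpha$ satisfies $\hat\phi_n(\beta')-\hat\phi_n(\alpha)\le t_n\epsilon$.

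On the compact sphere of radius $\epsilon$ about $\alpha$, the function $\phi-\phi(\alpha)$ is bounded below by a positive constant. The $1$-Lipschitz functions $\hat\phi_n-\hat\phi_n(\alpha)$ converge to it uniformly, almost surely. So no such $\beta$ exists for large $n$. ∎
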